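\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\cst}{\mathrm{cst.}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\widetilde A}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Sharp Rigidity of the Reducibility of Gevrey\\ Quasi-periodic Cocycles on $U(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a Gevrey-$\mathcal G^\rho$ cocycle $(\alpha,A)$ on $\T^d\times U(n)$, $\rho>1$, be conjugated to a constant $(\alpha,C)$ by a measurable map $B$. Let $r$ be the Gevrey width of $A$ and $\beta$ the Gevrey decay rate of the small divisors of $(\alpha,C)$. We prove that $B$ has Gevrey width at least $r-\beta$ when $\beta<(2-2^{1/\rho})r$. This holds globally for every irrational $\alpha$ if $d=1$, and for every $d$ if $B$ is continuous. For measurable $B$ and any $d$ it holds in a neighborhood of the constants independent of $B$ and $C$, provided the rate of $\alpha$ alone is small. Both the loss $\beta$ and the constant $2-2^{1/\rho}$ are optimal. In particular, $\beta=0$ is necessary and sufficient for rigidity in $\mathcal G^\rho$.
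\end{abstract}

\tableofcontents

\section{Introduction}
We study the regularity of the maps which reduce a Gevrey quasi-periodic cocycle on $U(n)$ to a constant. Let $\T^d=\R^d/\Z^d$. Throughout, $\alpha\in\R^d$ is non-resonant, that is, $\langle k,\alpha\rangle\notin\Z$ for $0\ne k\in\Z^d$. A map $A:\T^d\to U(n)$ defines the cocycle
\[
(\alpha,A):\T^d\times\C^n\to\T^d\times\C^n,\qquad(\theta,v)\mapsto(\theta+\alpha,A(\theta)v),
\]
with iterates $(t\alpha,A_t)$, where $A_t=A(\cdot+(t-1)\alpha)\cdots A$. Suppose that a measurable $B:\T^d\to U(n)$ and a constant $C\in U(n)$ satisfy
\begin{equation}\label{conj}
\Ad(B).(\alpha,A):=(\alpha,B(\cdot+\alpha)^{-1}AB)=(\alpha,C)
\end{equation}
almost everywhere. The \emph{rigidity problem} asks how much of the regularity of $A$ is inherited by $B$.

Smooth and analytic cocycles were considered by Avila and Krikorian \cite{AK} and by Hou and You \cite{HY1,HY2}. Hou and Popov \cite{HP} treated the Gevrey classes $\mathcal G^\rho$, $\rho>1$. They showed that $B\in\mathcal G^\rho$ if $\alpha$ is Diophantine, $C$ has simple eigenvalues which are Diophantine with respect to $\alpha$, and $A$ lies in a neighborhood of the constants whose size depends on $B$. For $d=1$ and recurrent Diophantine $\alpha$ they removed the smallness assumption. Karaliolios \cite{Ka} then obtained, in the $C^\infty$ class and under Diophantine conditions, a neighborhood independent of $B$.

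Weaker arithmetic conditions have been studied in related problems. Bounemoura, Chavaudret and Liang \cite{BCL} proved local Gevrey reducibility of $sl(2,\R)$ systems under an adapted Bruno condition, and showed that the weaker condition coming from the linear equation is necessary. Bounemoura \cite{Bo} proved that the linear condition suffices for the local linearization of Gevrey vector fields on the torus. Hou, Pan and Zhou \cite{HPZ} proved almost reducibility of analytic $SO(3)$ cocycles of degree zero over every irrational rotation of the circle. Here we find the exact arithmetic condition for Gevrey rigidity, together with the exact loss of width.

To state the results, fix $\rho>1$ and put
\[
\nu=1/\rho,\qquad c_\rho=2-2^\nu,\qquad \|f\|_r=\sum_{k\in\Z^d}|\widehat f(k)|_2\,e^{r|k|^\nu},
\]
where $|k|=|k_1|+\dots+|k_d|$ and $|\cdot|_2$ is the Hilbert--Schmidt norm. The \emph{width} $r(f)\in[0,\infty]$ is the supremum of the $r\ge0$ with $\|f\|_r<\infty$, or $0$ if there are none. Thus $r(f)>0$ exactly when $f$ agrees a.e.\ with a $\mathcal G^\rho$ map. If $\mu_1,\dots,\mu_n$ are the eigenvalues of $C$, the numbers
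\begin{equation}\label{div}
|\mu_qe^{2\pi i\langle k,\alpha\rangle}-\mu_p|,\qquad 1\le p,q\le n,
\end{equation}
are the \emph{divisors of order} $|k|$. Let $1/\Psi(N)$ be the least non-zero divisor of order at most $N$, and set
\[
\beta(\alpha,C)=\limsup_{N\to\infty}N^{-\nu}\log\Psi(N).
\]
For $C=I$ we write $\Psi_\alpha$ and $\beta(\alpha)$. Clearly $\beta(\alpha)\le\beta(\alpha,C)$. Our hypothesis (H) is that one of the following holds:
\begin{itemize}
\item[(H1)] $\beta(\alpha,C)<c_\rho\,r(A)$;
\item[(H2)] $n\le2$, $\beta(\alpha)=0$ and $\beta(\alpha,C)<r(A)$.
\end{itemize}

We begin with the local result.

\begin{Theorem}\label{Local}
There is $\kappa_0=\kappa_0(n,\rho)>0$ such that, for any $r_0>0$ and $\alpha$ with $\beta(\alpha)<\kappa_0r_0$, there is $\delta=\delta(n,\rho,r_0,\alpha)>0$ with the following property. Let $A:\T^d\to U(n)$ satisfy $\|A-A_0\|_{r_0}<\delta$ for a constant $A_0\in U(n)$. If \eqref{conj} holds with $B$ measurable, and {\rm(H)} holds, then $B$ agrees a.e.\ with a $\mathcal G^\rho$ map and
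\begin{equation}\label{main}
r(B)\ge r(A)-\beta(\alpha,C).
\end{equation}
\end{Theorem}

The hypotheses of \cite{HP} imply $\beta(\alpha,C)=0$, so this contains \cite[Theorem 1.1]{HP}. The global result needs no arithmetic condition besides (H).

\begin{Theorem}\label{Global}
Assume \eqref{conj} and {\rm(H)}. If $d=1$ and $B$ is measurable, or if $d$ is arbitrary and $B$ is continuous, then $B$ agrees a.e.\ with a $\mathcal G^\rho$ map and \eqref{main} holds.
\end{Theorem}

The third theorem shows that the first two are sharp.

\begin{Theorem}\label{Optimal}
Let $r,\eps>0$. In each case below there is $A:\T^d\to U(n)$ with $\|A-C\|_r<\eps$, and a continuous $B$ satisfying \eqref{conj}, such that $r(B)\le r_1$ if $r_1\ge0$, and $B$ is not Lipschitz if $r_1<0$.
\begin{enumerate}
\item[{\rm(i)}] $\alpha$ and $C$ are arbitrary, and $r_1=r-\beta(\alpha,C)$.
\item[{\rm(ii)}] $\alpha$ is any Diophantine vector, $b>0$, $m<n$ is a power of $2$, $C$ is a suitable matrix with $\beta(\alpha,C)=b$, and
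\[
r_1=r-b-(m^{1-\nu}-1)(b/c_\rho-r).
\]
\end{enumerate}
\end{Theorem}

By (i), the loss in \eqref{main} is attained for every pair $(\alpha,C)$, and the threshold in (H2) cannot be raised. By (ii) with $m=2$, the constant $c_\rho$ in (H1) cannot be raised for any $n\ge3$. Moreover, if $b>c_\rho r$ and $n$ is large, then $r_1<0$. So $B$ may fail to be Lipschitz even when $b<r$, although the linearized equation is then solvable in $\mathcal G^\rho$. Since \eqref{conj} gives $r(A)\ge r(B)$, we also obtain the following.

\begin{Corollary}
For given $\rho>1$, $\alpha$ and $C$, the following are equivalent.
\begin{enumerate}
\item $\beta(\alpha,C)=0$.
\item For every $r_0>0$ and every $A$ sufficiently $\|\cdot\|_{r_0}$-close to the constants, any measurable solution of \eqref{conj} is in $\mathcal G^\rho$.
\item For every $A\in\mathcal G^\rho$, any continuous solution of \eqref{conj} (any measurable one if $d=1$) is in $\mathcal G^\rho$.
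\end{enumerate}
When they hold, these solutions satisfy $r(B)=r(A)$.
\end{Corollary}

\begin{Remark}
We do not treat the analytic class, for which $c_\rho=0$, nor measurable conjugacies far from the constants when $d\ge2$. When {\rm(H)} fails, Theorem \ref{Optimal} gives only a lower bound for the worst loss.
\end{Remark}

The plan is the following. Sect.~2 introduces the norms and shows that there are scales at which the divisors are not too small. In Sect.~3 we prove that \eqref{main} holds if, at such scales, long iterates of $A$ are close to trigonometric polynomials of low degree (Proposition \ref{criterion}). Near the constants a KAM step gives this property. In Sect.~4 we obtain it globally, by estimating the iterates in complex strips instead of renormalizing. Sect.~5 contains the examples.

\section{Preliminaries}
We write $\cst$ and $c$ for positive constants which may depend on the fixed data, but not on the scales $M,N,T,h$. A \emph{unitary map} is a map $\T^d\to U(n)$. In expressions such as $Ce^F$ and $e^Y$, the exponents take values in $u(n)$.

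\subsection{Gevrey and analytic norms}
A \emph{weight} is an even subadditive function $w:\Z^d\to[0,\infty)$. It defines a Banach algebra norm $\|f\|_w=\sum|\widehat f(k)|_2e^{w(k)}$. Given $r>0$, we use the weights $w_M(k)=r((M+|k|)^\nu-M^\nu)$, which satisfy
\begin{equation}\label{wM}
r|k|^\nu-rM^\nu\le w_M(k)\le r\min(|k|^\nu,M^{\nu-1}|k|).
\end{equation}
The constant $c_\rho$ comes from the inequality
\[
(x+y)^\nu\le x^\nu+y^\nu-c_\rho x^\nu,\qquad 0\le x\le y,
\]
which holds because $(x+y)^\nu-y^\nu$ decreases in $y$. Gains of this kind are familiar in KAM theory, see \cite{Bg}. The inequality shows that $v_N(k)=r\max(|k|,N)^\nu-c_\rho rN^\nu$ is a weight. We put
\[
[f]_N=\sum_k|\widehat f(k)|_2\,e^{r\max(|k|,N)^\nu}=e^{c_\rho rN^\nu}\|f\|_{v_N},
\]
so that
\begin{equation}\label{bracket}
\|f\|_{r'}\le e^{-(r-r')N^\nu}[f]_N,\qquad 0\le r'\le r.
\end{equation}

The $L^p$ norms are taken with respect to $|\cdot|_2$. We write $|\cdot|$ for the operator norm, $|f|_h$ for the supremum of $|f|$ on the strip $\max_j|\mathrm{Im}\,z_j|<h$, and $|f|_0$ for its supremum on $\T^d$. For holomorphic $f$ we set $f^*(z)=f(\bar z)^*$, so $|f^{-1}|_h=|f|_h$ if $f$ is unitary. The three lines theorem reads
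\begin{equation}\label{three}
|f|_{\tau h}\le|f|_0^{1-\tau}|f|_h^\tau,\qquad0\le\tau\le1.
\end{equation}
In particular, a unitary map with $|f|_h\le2^m$, $m\ge1$, satisfies $|f|_{h/m}\le2$.

\subsection{Small divisors}
Write $e_k(\theta)=e^{2\pi i\langle k,\theta\rangle}$. Multiplying $B$ on the right by a constant and by a map $\diag(e_{k^{(1)}},\dots,e_{k^{(n)}})$ changes neither $r(B)$ nor $\beta:=\beta(\alpha,C)$. Up to the end of Sect.~4 we may therefore assume that $C$ is diagonal and that no divisor of positive order vanishes. We also assume $\beta<\infty$, as (H) requires.

Let $\sigma f=C^{-1}f(\cdot+\alpha)C$. The \emph{modes} $(k,p,q)$, that is, the functions $e_kE_{pq}$ with $E_{pq}$ an elementary matrix, are eigenfunctions of $\sigma-1$. The modulus of the eigenvalue is the divisor \eqref{div}. The kernel of $\sigma-1$ consists of constants, and we denote by $\Pi_0$ the orthogonal projection of $L^2$ onto it. Put $s=d+n+1$.

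\begin{Lemma}\label{cluster}
For large $N$ there are no non-zero divisors $\lambda_0,\dots,\lambda_s$ of order at most $N$ with $\lambda_{j+1}\le N^{-2s}\lambda_j$ for all $j<s$.
\end{Lemma}
\begin{proof}
Write $\mu_p=e^{2\pi i\phi_p}$ and $\xi=(1,\alpha,\phi)\in\R^s$. Then $4|\langle m_j,\xi\rangle|\le\lambda_j\le2\pi|\langle m_j,\xi\rangle|$ for some $m_j\in\Z^s$ of size $O(N)$. By Cramer's rule, $m_0,\dots,m_s$ satisfy a non-trivial integer relation with coefficients $O(N^s)$. Pair it with $\xi$. The first non-zero term is larger than the sum of the others, a contradiction.
\end{proof}

We call a scale $N$ \emph{$\gamma$-quiet} if $\log\Psi(N)\le N^\gamma$.

\begin{Lemma}\label{quiet}
Let $0<\gamma<1$. For large $Q$ there is a $\gamma$-quiet scale in $[Q^{\gamma^s},Q]$.
\end{Lemma}
\begin{proof}
Put $N_j=Q^{\gamma^j}$, $0\le j\le s$. If none of these is $\gamma$-quiet, then $\beta<\infty$ gives
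\[
\Psi(N_j)/\Psi(N_{j+1})\ge\exp(N_{j+1}-\cst N_{j+1}^\nu)\ge Q^{2s},\qquad j<s.
\]
This contradicts Lemma \ref{cluster} at the scale $Q$.
\end{proof}

\subsection{Measurable conjugacies}\label{meas}
If a unitary map $R$ conjugates $(\alpha,A)$ to $(\alpha,Ce^F)$, then $u=R^{-1}B$ satisfies $\sigma u=e^Fu$. Hence $(\sigma-1)u-F=(e^F-I-F)+(e^F-I)(u-I)$, and pointwise
\begin{equation}\label{apriori}
|F-(\sigma-1)u|_2\le(|F|_2+|R-B|_2)\,|F|_2 .
\end{equation}
This controls the part of $F$ which cannot be removed by conjugation. In \cite{BCL} the rotation number plays a similar role.

\begin{Lemma}\label{obstr}
If $\|R-B\|_{L^2}\le1/4$ and $\|F\|_0\le1/4$, then $|\Pi_0F|_2\le\|F-\Pi_0F\|_0$. Consequently $[F]_N\le2[F-\Pi_0F]_N$ for every $N$.
\end{Lemma}
\begin{proof}
As $\Pi_0(\sigma-1)=0$, \eqref{apriori} gives $|\Pi_0F|_2\le\frac12\|F\|_0\le\frac12|\Pi_0F|_2+\frac12\|F-\Pi_0F\|_0$.
\end{proof}

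The operator $\U f=A^{-1}f(\cdot+\alpha)C$ is an isometry of $L^2$ and of $L^\infty$, and $\U B=B$. Fix a trigonometric polynomial $P_0$ with $\|P_0-B\|_{L^2}\le1/100$. If $B$ is continuous we require this in $L^\infty$. The averages
\begin{equation}\label{average}
P^{(T)}=\frac1T\sum_{t=0}^{T-1}\U^tP_0=\frac1T\sum_{t=0}^{T-1}A_t^*\,P_0(\cdot+t\alpha)\,C^t
\end{equation}
are within $1/100$ of $B$ in the same norm, and $\U P^{(T)}-P^{(T)}=(\U^TP_0-P_0)/T$. For any $P$ we have
\begin{equation}\label{PP}
(\U P)^*\,\U P=\sigma(P^*P),\qquad |P^*P-I|_2\le2|P-B|_2+|P-B|_2^2 .
\end{equation}

\begin{Lemma}\label{polar}
Let $\|\cdot\|$ be $\|\cdot\|_{w_M}$ or $|\cdot|_h$. Suppose that $\|P^*P-I\|\le1/2$, $\|P\|\le a$ and $\|\U P-P\|\le\eta$, where $a\ge1$ and $a^3\eta$ is small. Then $R=P(P^*P)^{-1/2}$ is unitary and conjugates $(\alpha,A)$ to $(\alpha,Ce^F)$, with
\[
\|R\|\le\cst a,\qquad\|F\|\le\cst a^3\eta,\qquad|R-B|_2\le2|P-B|_2 .
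\]
\end{Lemma}
\begin{proof}
Let $H=P^*P$. By \eqref{PP}, $\|\sigma H-H\|\le3a\eta$. Since $\U R=(\U P)(\sigma H)^{-1/2}$, the binomial series gives $\|R\|\le\cst a$ and $\|\U R-R\|\le\cst a^2\eta$. Define $F$ by $e^F=(\U R)^*R$. The last inequality holds because $R(\theta)$ is the unitary matrix nearest to $P(\theta)$.
\end{proof}

\section{Local Setting}
We first describe the KAM step. Next we give an iteration which uses $B$ and keeps the width $r$ fixed. It leads to a criterion for \eqref{main}, from which Theorem \ref{Local} follows.

\subsection{The KAM step}
The next lemma is a version of \cite[Lemma 3.1]{HY3} and \cite[Lemma 3.1]{HP}. Its smallness condition is linear in $\eta$ rather than quadratic, which is needed to reach $c_\rho$. In this lemma $C$ may be any diagonal unitary matrix.

\begin{Lemma}\label{elim}
There is an absolute constant $\eps_0>0$ with the following property. Let $w$ be a weight and $0<\eta\le1$. Let $\mathcal N$ be a set of modes, invariant under $(k,p,q)\mapsto(-k,q,p)$, whose divisors are at least $\eta$. If $\|F\|_w\le\eps_0\eta$, then
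\[
\Ad(e^Y).(\alpha,Ce^F)=(\alpha,Ce^{F_+}),\qquad\|Y\|_w\le2\eta^{-1}\|F\|_w,\quad\|F_+\|_w\le2\|F\|_w,
\]
for some $Y$ with all its modes in $\mathcal N$ and some $F_+$ with no mode in $\mathcal N$.
\end{Lemma}
\begin{proof}
The non-commutative power series $\Phi(F,X,Y)=\log(e^{-Y-X}e^Fe^Y)-F+X$ converges absolutely near $0$. Each of its monomials has degree at least two and contains $F$ or $X$. Let $\Pi$ be the projection on the modes in $\mathcal N$. For $u(n)$-valued $Z$ with $\|Z\|_w\le2\|F\|_w$, put $X=\Pi Z$ and $Y=(\sigma-1)^{-1}X$. Then $\|Y\|_w\le2\|F\|_w/\eta$ and
\[
\|\Phi\|_w\le\cst\|F\|_w^2/\eta,\qquad\|\partial_X\Phi\|\le\cst\|F\|_w/\eta,\qquad\|\partial_Y\Phi\|\le\cst\|F\|_w .
\]
So $Z\mapsto F+\Phi(F,X,Y)$ is a contraction of this ball if $\eps_0$ is small. At the fixed point, $\log(e^{-\sigma Y}e^Fe^Y)=Z-\Pi Z=:F_+$.
\end{proof}

We combine this with Eliasson's removal of resonances \cite{E}, as is done in \cite{HP}.

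\begin{Proposition}\label{KAM}
There are $L=L(n,\rho)\ge2$ and $\eps_1=\eps_1(n)>0$ such that the following holds for $r>0$, $M\ge1$ and $D\in U(n)$. If $\Psi_\alpha(LM)\|F\|_{w_M}\le\eps_1$, then there are $M'\in[2M,LM]$, a unitary map $V$ and $D'\in U(n)$ such that
\[
\Ad(V).(\alpha,De^F)=(\alpha,D'e^{F'}),\quad\|V\|_r\le\cst e^{rM'^\nu},\quad\|F'\|_{w_{M'}}\le e^{-c_\rho rM'^\nu/2}.
\]
\end{Proposition}
\begin{proof}
We may take $D$ diagonal; divisors now refer to $D$. Choose $\Lambda\ge2$ with $(1+(2n)^\nu)\Lambda^{-\nu}\le c_\rho/2$, and put
\[
N_j=\Lambda^jM,\qquad L=2n\Lambda^{n^2+1},\qquad\eta=(2n\Psi_\alpha(LM))^{-1}.
\]
Call a mode resonant if its divisor is less than $\eta$. Two resonant modes $(k,p,q)$ and $(k',p,q)$ give $|e_{k-k'}(\alpha)-1|<2\eta$. Hence each $(p,q)$ has at most one resonant mode of order at most $N_{n^2+1}$. So for some $j\le n^2$ no resonant mode has order in $(N_j,N_{j+1}]$. Set $M'=N_{j+1}$.

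Regard the resonant modes of order at most $N_j$ as edges of a graph on $\{1,\dots,n\}$. The sum $k$ of their frequencies along a simple cycle satisfies $|k|\le nN_j$ and $|e_k(\alpha)-1|<n\eta$, so $k=0$. Thus there are $k^{(p)}\in\Z^d$, $|k^{(p)}|\le nN_j$, with $k=k^{(p)}-k^{(q)}$ on every edge $(k,p,q)$. Let $W=\diag(e_{k^{(p)}})$.

Remove all non-resonant modes by Lemma \ref{elim} with $w=w_M$. We get $F_+=F_1+F_2$, where $X=W^{-1}F_1W$ is a small constant and $F_2$ has only modes of order greater than $M'$. The function $w_M-w_{M'}$ increases with $|k|$, and at $|k|=M'$ it is at least $r(c_\rho M'^\nu-M^\nu)$. Therefore
\[
\|W^{-1}F_2W\|_{w_{M'}}\le n\,e^{r(2nN_j)^\nu+rM^\nu-c_\rho rM'^\nu}\|F_2\|_{w_M}\le4n\eps_1e^{-c_\rho rM'^\nu/2}.
\]
Take $V=e^YW$, $D'=W(\alpha)^{-1}De^X$ and $F'=\log(e^{-X}e^{X+W^{-1}F_2W})$. The bound on $F'$ follows if $\eps_1$ is small, and the bound on $V$ follows from \eqref{wM}.
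\end{proof}

\subsection{The iterative lemma}\label{iter}
Assume \eqref{conj} and (H). Fix $r<r(A)$ such that (H) holds with $r$ in place of $r(A)$, and fix $0<r'<r-\beta$. Choose $b>\beta$ and $0<\eps<\min(1,b,c_\rho r/3)$ such that
\begin{equation}\label{param}
r'+(1+\eps)b+2\eps<r,\qquad\text{and, in case (H1),}\quad(1+\eps)b+\eps<c_\rho r .
\end{equation}
An \emph{$N$-reduction} is a unitary map $R$ with $\|R\|_r<\infty$ such that
\[
\Ad(R).(\alpha,A)=(\alpha,Ce^F),\qquad[F]_N\le e^{\eps N^\nu}.
\]

\begin{Lemma}\label{iterative}
Let $N$ be large and let $R$ be an $N$-reduction with $\|R-B\|_{L^2}\le1/5$. Then there is an $N_+$-reduction $RV$ with $N_+^\nu\ge(1+\eps)N^\nu$ and $\|V-I\|_{r'}\le\cst e^{-\eps N^\nu}$.
\end{Lemma}
\begin{proof}
\emph{Case} (H1). Put $N_+^\nu=(1+\eps)N^\nu$. Then $\Psi(N_+)\le e^{(1+\eps)bN^\nu}$ and $\|F\|_{v_N}\le e^{(\eps-c_\rho r)N^\nu}$. By \eqref{param}, Lemma \ref{elim} with $w=v_N$ removes all modes of order at most $N_+$ with non-zero divisor. It gives $[Y]_N\le2\Psi(N_+)e^{\eps N^\nu}$, so $\|Y\|_{r'}\le2e^{-\eps N^\nu}$ by \eqref{bracket}. Take $V=e^Y$. All modes of $F_+-\Pi_0F_+$ have order greater than $N_+$, and on such modes the norms $[\,\cdot\,]_N$ and $[\,\cdot\,]_{N_+}$ agree. By Lemma \ref{obstr},
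\[
[F_+]_{N_+}\le2[F_+]_N\le4e^{\eps N^\nu}\le e^{\eps N_+^\nu}.
\]

\emph{Case} (H2). Fix $\Lambda$ with $\eps\Lambda^\nu>3r$. Call a mode resonant if its divisor lies in $(0,e^{-\eps N^\nu})$. If no resonant mode has order at most $\Lambda N$, the previous argument works with $N_+=\Lambda N$.

Otherwise put $N_+=\Lambda^2N$. Since $\beta(\alpha)=0$, we have $n=2$ and $\mu_1\ne\mu_2$, and the only resonant modes of order at most $N_+$ are one pair $(k,1,2)$, $(-k,2,1)$, with $|k|\le\Lambda N$. Remove as before the other modes of order at most $N_+$ with non-zero divisor. This gives $\|Y\|_{r'}\le2e^{-\eps N^\nu}$ and a new perturbation $F_1+F_2$ with $[F_1+F_2]_N\le2e^{\eps N^\nu}$. Here $F_2$ has only modes of order greater than $N_+$, and $F_1$ lies in the $\sigma$-invariant algebra
\[
\mathcal A=\{W^{-1}XW:\ X\text{ constant}\},\qquad W=\diag(1,e_k).
\]
Put $m=\max(|k|,N)$. Lemma \ref{obstr} gives $\|F_1\|_0\le\cst e^{(\eps-r)m^\nu}$, while the resonant divisor is at least $e^{-bm^\nu}$. Apply Lemma \ref{elim} to $F_1$, with $w=0$ and the two resonant modes. Its proof takes place in $\mathcal A$. We obtain $Y'\in\mathcal A$ and a diagonal constant $X'$ with
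\[
e^{-\sigma Y'}e^{F_1}e^{Y'}=e^{X'},\qquad\|Y'\|_{r'}\le\cst e^{(\eps+b+r'-r)m^\nu}\le\cst e^{-\eps N^\nu}.
\]
Take $V=e^Ye^{Y'}$ and write $e^{-\sigma Y'}e^{F_1+F_2}e^{Y'}=e^{X'+F_3}$. Conjugation by $W^{\pm1}$ multiplies $\|\cdot\|_{v_{N_+}}$ by at most $2e^{r|k|^\nu}$, and $f\mapsto WfW^{-1}$ turns $F_1,Y',\sigma Y'$ into small constants. Hence $[F_3]_{N_+}\le\cst e^{2r|k|^\nu}[F_2]_{N_+}$. By Lemma \ref{obstr},
\[
[X'+F_3]_{N_+}\le2[F_3]_{N_+}\le\cst e^{3r(\Lambda N)^\nu}\le e^{\eps N_+^\nu}.\qedhere
\]
\end{proof}

\subsection{Gevrey reducibility}
Put
\[
\gamma_0=\nu(1-\nu)/4,\qquad K_N=N^{(1-\nu)/2},\qquad T_N=\lceil N^d\Psi(N)\rceil .
\]
We call $N$ \emph{regular} if it is $\gamma_0$-quiet and each $A_t$, $0\le t\le T_N$, is within $1/T_N$ in $L^\infty$ of a trigonometric polynomial of degree at most $K_N$. At large $\gamma_0$-quiet scales,
\begin{equation}\label{logT}
\log T_N\le2N^{\gamma_0}=o(K_N^\nu).
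\end{equation}

\begin{Proposition}\label{criterion}
Assume \eqref{conj} with $B$ measurable, and {\rm(H)}. If there are arbitrarily large regular scales, then \eqref{main} holds.
\end{Proposition}
\begin{proof}
Choose the parameters as in Sect.~\ref{iter}. Let $N$ be large and regular, and put $K=K_N$, $T=T_N$, $M=N^{1/2}$. By \eqref{wM}, $w_M(k)\le r|k|/K$. So trigonometric polynomials of degree at most $4K$ satisfy
\begin{equation}\label{bern}
\|f\|_{w_M}\le\cst K^{d/2}\|f\|_{L^2}.
\end{equation}

\emph{Step 1. A first reduction.} Replace each $A_t$ in \eqref{average} by its approximating polynomial. We obtain $P$ of degree at most $2K$ with
\[
\|P\|_{L^\infty}\le\cst,\qquad\|P-B\|_{L^2}\le1/50,\qquad\|\U P-P\|_{L^\infty}\le\cst/T .
\]
Since $r<r(A)$, \eqref{logT} shows that the part of $A$ of order greater than $K$ has $\|\cdot\|_r$-norm at most $1/T$. Splitting it off and using \eqref{bern}, we get
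\[
\|P\|_{w_M}\le\cst K^{d/2},\qquad\|\U P-P\|_{w_M}\le\cst K^{d/2}/T .
\]
The polynomial $H=P^*P$ has degree at most $4K\le N$. By \eqref{PP}, $|\Pi_0H-I|_2\le1/10$ and $\|\sigma H-H\|_{L^2}\le\cst/T$. Hence $\|H-\Pi_0H\|_{w_M}\le\cst K^{d/2}\Psi(N)/T=o(1)$.

Lemma \ref{polar} now gives $R$ with $\|R-B\|_{L^2}\le1/25$ and
\[
\|F\|_{w_M}\le\cst K^{2d}/T=o(1/\Psi(N)).
\]
By Lemma \ref{elim} we remove all modes of order at most $N$ with non-zero divisor, with $\|Y\|_{w_M}=o(1)$. Lemma \ref{obstr} and \eqref{wM} give $[F_+]_N\le2\|F_+\|_r\le e^{rM^\nu}\le e^{\eps N^\nu}$. Thus $R_0=Re^Y$ is an $N$-reduction, and $\|R_0-B\|_{L^2}\le1/10$.

\emph{Step 2. Convergence.} Starting from $N_0=N$, Lemma \ref{iterative} produces $N_j$-reductions $R_j$ with $R_{j+1}=R_jV_j$. The sum $\sum\|V_j-I\|_{r'}$ is as small as we wish for large $N$, so the condition $\|R_j-B\|_{L^2}\le1/5$ persists. The $R_j$ converge in $\|\cdot\|_{r'}$ to a map $R_\infty$ conjugating $(\alpha,A)$ to $(\alpha,C)$. Then $R_\infty^{-1}B$ is fixed by $\sigma$, hence constant a.e., and $r(B)\ge r'$. Finally let $r'\to r-\beta$ and $r\to r(A)$.
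\end{proof}

\begin{Lemma}\label{toregular}
Fix $r,c_1>0$. Let $N$ be a large $\gamma_0$-quiet scale and let $N^{(1-\nu)/3}\le M\le LN^{(1-\nu)/3}$. Suppose that a unitary map $R$ with $\|R\|_r\le e^{c_1M^\nu}$ conjugates $(\alpha,A)$ to $(\alpha,De^F)$, where $D$ is constant and $\|F\|_{w_M}\le e^{-c_\rho rM^\nu/2}$. Then $N$ is regular.
\end{Lemma}
\begin{proof}
We have $\log T_N=o(M^\nu)$ and $M=o(K_N)$. Thus $T_N\|F\|_{w_M}\le1$, and the first $T_N$ iterates of $De^F$ are bounded in $\|\cdot\|_{w_M}$. By \eqref{wM}, $\|A_t\|_r\le e^{\cst M^\nu}$ for $t\le T_N$. So the part of $A_t$ of order greater than $K_N$ is bounded by $e^{\cst M^\nu-rK_N^\nu}\le1/T_N$.
\end{proof}

\subsection{Proof of Theorem \ref{Local}}
We use the weights $w_M$ with $r=r_0$, and put $\kappa_0=c_\rho/(2L^\nu)$. As $\beta(\alpha)<\kappa_0r_0$, there is $M_0\ge1$ such that
\[
\Psi_\alpha(LM)\,e^{-c_\rho r_0M^\nu/2}\le\eps_1\qquad\text{for all }M\ge M_0 .
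\]
Choose $\delta$ so that $\|A-A_0\|_{r_0}<\delta$ implies $A=A_0e^F$ with $\|F\|_{r_0}\le e^{-c_\rho r_0M_0^\nu/2}$. This choice involves neither $B$ nor $C$.

Proposition \ref{KAM} can now be applied indefinitely. It gives scales with $2M_j\le M_{j+1}\le LM_j$, and the product $R_j$ of the first $j$ conjugations satisfies $\|R_j\|_{r_0}\le e^{\cst M_j^\nu}$. Every interval $[X,LX]$ with $X\ge M_0$ contains some $M_j$. By Lemma \ref{toregular}, all large $\gamma_0$-quiet scales are regular. Lemma \ref{quiet} and Proposition \ref{criterion} complete the proof. \qed

\section{Global Setting}
By Proposition \ref{criterion}, it is enough to find large regular scales. We approximate $A$ by an analytic cocycle and estimate the width of the strip on which its iterates stay bounded.

\subsection{Admissible pairs}
Fix $0<r<r(A)$ and let $T_*$ be a large parameter. All constants below are independent of $T_*$. Let $P$ be the Fourier truncation of $A$ at an order $K_*=\cst(\log T_*)^\rho$ such that $\|A-P\|_r\le T_*^{-4}$. The weight $w(k)=r\max(|k|^\nu,(2K_*)^{\nu-1}|k|)$ equals $r|k|^\nu$ for $|k|\le2K_*$. So $\|P\|_w\le\cst$ and $\|P^*P-I\|_w\le\cst T_*^{-4}$. The unitary map $\tA=P(P^*P)^{-1/2}$ is therefore bounded in $\|\cdot\|_w$, and
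\begin{equation}\label{approx}
\|\tA-A\|_r\le T_*^{-3},\qquad|\partial\tA|_{h_0}\le\cst,\qquad h_0:=c(\log T_*)^{1-\rho}.
\end{equation}
In particular $\|\tA_t-A_t\|_{L^\infty}\le tT_*^{-3}$.

A pair $(h,T)$, with $0<h\le h_0$ and $T\ge1$, is \emph{admissible} if
\[
|\tA_t|_h\le2\qquad\text{for }0\le t\le\min(T,T_*).
\]
Since $|\tA|_h\le1+\cst h$, there is $c_0>0$ such that every such pair with $hT\le6c_0$ is admissible. When $d=1$, a \emph{denominator} is the denominator $q$ of a convergent of $\alpha$. The points $j\alpha$, $0\le j<q$, are then $2/q$-dense in $\T^1$.

The next lemma multiplies the time by any fixed factor at the cost of a factor $6$ in the strip. Its use of measurability at the scale $1/q$ goes back to \cite{AK}.

\begin{Lemma}\label{extend}
Fix $K\ge1$ and let $T_*$ be large. Let $(h,T)$ be admissible. Suppose that $B$ is continuous, or that $d=1$ and there is a denominator $q\in[c_0/h,T]$. Then $(h/6,KT)$ is admissible.
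\end{Lemma}
\begin{proof}
We may assume $T<T_*$. For $t\le\min(KT,T_*)$ and $x\in\T^d$, the function $f_x(z)=\tA_t(x+hz)$ is bounded by $4^{K+1}$ on the strip of width $1$, and $f_x(0)$ is unitary. By Montel's theorem and the identity theorem there is $\eta=\eta(K)>0$ such that
\[
J(x):=\int_{[0,1]^d}|f_x(y)-f_x(0)|\,dy\le\eta
\]
implies $|f_x(z)|\le2$ whenever $|\mathrm{Re}\,z_j|\le2/c_0$ and $|\mathrm{Im}\,z_j|\le1/2$ for all $j$. Since $A_t=B(\cdot+t\alpha)C^tB^{-1}$, we have almost everywhere
\[
|f_x(y)-f_x(0)|\le|B(x+hy)-B(x)|+|B(x+t\alpha+hy)-B(x+t\alpha)|+2T_*^{-2}.
\]
Recall that $h\le h_0\to0$ as $T_*\to\infty$. If $B$ is continuous, then $J\le\eta$ everywhere and $|\tA_t|_{h/2}\le2$.

If $B$ is measurable, continuity of translations in $L^1$ gives $\int J\le\eta$, so $J(x)\le\eta$ for some $x$. Given $z$ with $|\mathrm{Im}\,z|<h/2$, choose $0\le j<q$ such that $\mathrm{Re}\,z+j\alpha$ is within $2/q\le2h/c_0$ of $x$. Then
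\[
\tA_t(z)=\tA_j(z+t\alpha)^{-1}\tA_t(z+j\alpha)\tA_j(z)
\]
has norm at most $8$. By \eqref{three}, $|\tA_t|_{h/6}\le2$.
\end{proof}

\begin{Lemma}\label{frame}
Let $(h,T)$ be admissible, with $T\le T_*$ large. Suppose that $B$ is continuous, or that $d=1$ and there is a denominator $Q$ with $hQ$ and $T/Q$ large. Then a unitary map $R$ conjugates $(\alpha,\tA)$ to $(\alpha,Ce^F)$, with $|R|_{ch}\le\cst$ and $|F|_{ch}\le\cst/T$. If $B$ is continuous, then also $\|R-B\|_{L^\infty}\le1/25$.
\end{Lemma}
\begin{proof}
Define $\U$ and $P=P^{(\lfloor T\rfloor)}$ as in Sect.~\ref{meas}, with $\tA$ in place of $A$. Then $|P|_h\le\cst$ and $|\U P-P|_h\le\cst/T$. Moreover $P$ is within $1/50$ of $B$ in $L^2$, and in $L^\infty$ if $B$ is continuous.

We claim that $g=|P^*P-I|\le1/4$ on $\T^d$. For continuous $B$ this follows from \eqref{PP}. In the other case \eqref{PP} gives $\int g\le1/10$ and $|g(\cdot+\alpha)-g|\le\cst/T$. As $g$ is $\cst h^{-1}$-Lipschitz, its oscillation is at most $\cst(Q/T+1/(hQ))$, which proves the claim. By \eqref{three}, $|P^*P-I|_{ch}\le1/2$ for some constant $c>0$. Now apply Lemma \ref{polar} to $\tA$; its proof did not use \eqref{conj}.
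\end{proof}

\subsection{Gaps between divisors}
When $B$ is continuous, a range of times which corresponds to no divisor can be crossed in one step.

\begin{Lemma}\label{gap}
Let $B$ be continuous and $0<\gamma\le\gamma_0$. Let $N$ be a large $\gamma$-quiet scale and $T_*=T_N$. Let $(h,T)$ be admissible, with $h\ge N^{-1/2}$ and $N^{2d}\le T\le T_*$. Let $\lambda$ be the maximum of $1/T_*$ and of those divisors of order at most $N$ which are less than $N^d/T$. Then $(hN^{-2\gamma},N^{-d}/\lambda)$ is admissible.
\end{Lemma}
\begin{proof}
Take $R$, $F$ and $c$ from Lemma \ref{frame}. Put $w(k)=\pi ch|k|$ and $\eta=N^d/T$. Then $\|F\|_w\le\cst h^{-d}/T=o(\eta)$. Remove all modes with divisor at least $\eta$ by Lemma \ref{elim}. Both $\|Y\|_w$ and $\|F_+\|_w$ are $o(1)$. The part of $F_+$ of order greater than $N$ has $\|\cdot\|_0$-norm at most $e^{-\pi chN}\le1/T_*\le\lambda$. The other modes of $F_+$ have divisors at most $\lambda$.

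Let $\Pi$ be the orthogonal projection on the modes with divisor at most $\lambda$, and let $u=(Re^Y)^{-1}B$. Inequality \eqref{apriori} holds for $F_+$ and $Re^Y$ up to an error $T_*^{-3}$, by \eqref{approx}. Since $\|Re^Y-B\|_{L^\infty}\le1/4$, we get
\[
\|F_+\|_{L^2}\le\lambda+\|\Pi F_+\|_{L^2}\le2\lambda+\|\Pi(\sigma-1)u\|_{L^2}+\tfrac12\|F_+\|_{L^2}.
\]
Hence $\|F_+\|_{L^2}\le\cst\lambda$, and so $|F_+|_0\le\cst N^{d/2}\lambda\le N^d\lambda$. As $|F_+|_{ch/2}\le1$, \eqref{three} gives $|F_+|_{h'}\le eN^d\lambda$ for $h'=ch/(2\log T_*)$. Thus $|\tA_t|_{h'}\le\cst$ for $t\le N^{-d}/\lambda$. We conclude by \eqref{three}, since $\log T_*\le2N^\gamma$.
\end{proof}

\subsection{Large partial quotients}
For measurable $B$, Lemma \ref{extend} cannot cross a very large partial quotient. The next lemma does this. It uses the periodicity of the characteristic polynomial at a rational frequency, as in \cite{Av}.

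\begin{Lemma}\label{quotient}
Let $d=1$ and $0<\gamma<1$. There is $a_0\ge1$ such that the following holds for large $T_*$. Let $q<q'\le T_*$ be consecutive denominators with $q'\ge a_0q$. If $(h,q)$ is admissible and $hq\ge c_0$, then $(h(q/q')^\gamma,q')$ is admissible.
\end{Lemma}
\begin{proof}
Let $p/q$ be the convergent, and put
\[
\eps=q/q',\qquad\xi=q\alpha-p,\qquad\ell=\log(1/\eps),\qquad h_1=h/\ell^2,\qquad D=C^q .
\]
Then $\eps\le1/a_0$ is as small as we wish, and $|\xi|\le\eps/q\le\eps h/c_0$. Let
\[
G(z)=\tA(z+(q-1)p/q)\cdots\tA(z+p/q)\tA(z).
\]
Its factors differ from those of $\tA_q$ by $O(\eps/q)$, and products of consecutive factors of $\tA_q$ are bounded by $2$. Hence $|G-\tA_q|_h\le\cst\eps$, and
\begin{equation}\label{GB}
G(x)B(x)=B(x+\xi)D+O(\eps)\qquad\text{for a.e. }x\in\T^1 .
\end{equation}
Translation by $p/q$ permutes the factors of $G$ cyclically, so $\det(\zeta-G(z))$ is $1/q$-periodic in $z$.

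We say that $\mathcal P(\kappa)$ holds if, on the strip of width $h_1$, there are holomorphic projections $S_j(z)$ commuting with $G(z)$, and numbers $|\lambda_j|=1$, such that
\[
S_iS_j=0\ (i\ne j),\quad\sum_jS_j=I,\quad|S_j|_{h_1}\le\cst,\quad|\Delta|_{h_1}\le\cst\kappa,
\]
where $\Delta=G-\sum_j\lambda_jS_j$. The property $\mathcal P(1)$ is trivial. In Steps 1 and 2 we show that
\begin{equation}\label{boot}
\mathcal P(\kappa)\ \Longrightarrow\ \mathcal P(\kappa\eps^{\gamma/8})\qquad\text{for }\eps^{1-\gamma/2}\le\kappa\le1 .
\end{equation}

\emph{Step 1. The spectrum of $G$ at most real points.} Let $m=\lceil\kappa^{-1}\eps^{-\gamma/4}\rceil$, so that $m\eps\le2\eps^{\gamma/4}$. Put $x_i=x+i\xi$ and
\[
W_j=\frac1m\sum_{i=0}^{m-1}S_j(x_i)B(x_i),\qquad W=\sum_jS_j(x)W_j .
\]
By \eqref{GB} and Cauchy's estimates,
\[
(\lambda_j+\Delta(x_i))S_j(x_i)B(x_i)=S_j(x_{i+1})B(x_{i+1})D+O(\eps\ell^2),
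\]
and $\Delta(x_i)=\Delta(x)+O(\kappa m\eps\ell^2)$. Average over $i$, multiply on the left by $S_j(x)$ and sum over $j$. This gives
\[
|G(x)W-WD|\le\cst(1/m+\kappa m\eps\ell^2)\le\kappa\eps^{\gamma/5}.
\]
Also $W=\frac1m\sum_iB(x_i)+O(m\eps\ell^2)$, and $m|\xi|\le1/q\le h_0/c_0$. By continuity of translations in $L^1$, we have $|W-B(x)|\le1/2$ outside a set of measure at most $\mu(T_*)$, where $\mu(T_*)\to0$. Outside this set,
\begin{equation}\label{similar}
|W^{-1}G(x)W-D|\le2\kappa\eps^{\gamma/5}.
\end{equation}

\emph{Step 2. The spectrum of $G$ on a strip.} Put $\kappa'=\kappa\eps^{\gamma/8}$. For $\mathrm{dist}(\zeta,\Spec D)\ge\kappa'$ consider the $1/q$-periodic function
\[
f(z)=\frac{\det(\zeta-G(z))}{\det(\zeta-D)}-1 .
\]
We have $|f|_h\le\cst\kappa'^{-n}\le\eps^{-n}$. By \eqref{similar}, the $1/q$-periodic set $\{x\in\R:|f(x)|>\eps^{\gamma/20}\}$ has density at most $\mu(T_*)$.

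Let $\tau=\gamma/(100n)$, and consider harmonic measure in $0<\mathrm{Im}\,z<h$ from a point at height $\tau h$. The upper boundary has measure $\tau$. Since $hq\ge c_0$, comparison with the Poisson kernel of the half-plane shows that the above set has measure at most $\cst\mu(T_*)/\tau\le\tau$. By subharmonicity of $\log|f|$,
\[
|f|\le\eps^{(1-2\tau)\gamma/20-2n\tau}\le1/2\qquad\text{on }\mathrm{Im}\,z=\tau h .
\]
The same holds on $\mathrm{Im}\,z=-\tau h$, hence on the strip between the two lines. There, $\Spec G(z)$ lies within $\kappa'$ of $\Spec D$.

Let $\Omega_j$ be the components of the open $2\kappa'$-neighborhood of $\Spec D$, and let $\zeta\in\partial\Omega_j$. Cramer's rule gives $|(\zeta-G)^{-1}|_{\tau h}\le\cst\eps^{-n}$. As $G$ is unitary on $\R$, also $|(\zeta-G)^{-1}|_0\le1/\kappa'$. By \eqref{three}, $|(\zeta-G)^{-1}|_{h_1}\le2/\kappa'$. The diameter and the perimeter of $\Omega_j$ are $O(\kappa')$. So the projections $\frac1{2\pi i}\int_{\partial\Omega_j}(\zeta-G)^{-1}d\zeta$, with any $\lambda_j\in\Omega_j\cap\Spec D$, give $\mathcal P(\kappa')$. This proves \eqref{boot}.

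\emph{Step 3. The iterates.} After at most $\lceil8/\gamma\rceil$ applications of \eqref{boot} we obtain $\mathcal P(\eps^{1-\gamma/2})$. The norms $\|v\|_z=\sum_j|S_j(z)v|$ on $\C^n$ are uniformly equivalent to the standard one. For $|\mathrm{Im}\,z|<h_1/2$,
\[
\|\tA_q(z)v\|_{z+\xi}\le\big(1+\cst(\eps^{1-\gamma/2}+\eps\ell^2)\big)\|v\|_z .
\]
Iterating at most $1/\eps$ times, we find $|\tA_t|_{h_1/2}\le\exp(\cst\eps^{-\gamma/2})$ for $t\le q'$. By \eqref{three}, $|\tA_t|_{h\eps^\gamma}\le2$.
\end{proof}

\subsection{Proof of Theorem \ref{Global}}
\emph{The case of continuous $B$.} Choose $0<\gamma\le\gamma_0$ with $(3s+4+\rho)\gamma\le(1-\nu)/4$. Let $N$ be a large $\gamma$-quiet scale and $T_*=T_N$. Then $h_0\ge N^{-\rho\gamma}$. Iterating Lemma \ref{extend} with a large fixed $K$ gives
\begin{equation}\label{jump}
(h,T)\text{ admissible}\ \Longrightarrow\ (hN^{-\gamma},TN^{2s+2d})\text{ admissible}.
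\end{equation}
Apply \eqref{jump} to $(h_0,1)$. Then, as long as $T<T_*$, apply Lemma \ref{gap} followed by \eqref{jump}. Such a round replaces $(h,T)$ by $(hN^{-3\gamma},N^{2s+d}/\lambda)$. If $\lambda=1/T_*$ the process stops. Otherwise $\lambda$ is a non-zero divisor of order at most $N$, and the next value of $\lambda$, if any, is less than $N^{-2s}\lambda$. By Lemma \ref{cluster} there are at most $s+1$ rounds.

Throughout, the width stays at least $h=N^{-(1-\nu)/4}$, so Lemma \ref{gap} applies each time and $(h,T_N)$ is admissible. For $t\le T_N$, the part of $\tA_t$ of order greater than $K_N$ is bounded by $\cst h^{-d}e^{-\pi hK_N}$. This is $o(1/T_N)$, because $hK_N=N^{(1-\nu)/4}$ and $\gamma_0<(1-\nu)/4$. Hence $N$ is regular.

\emph{The case $d=1$.} Choose $\gamma>0$ with $6\gamma<\gamma_0^s(1-\nu)^2/3$, and put $K_0=6^{1/\gamma}$. Define denominators $Q_0<Q_1<\cdots$ by letting $Q_{i+1}$ be the first denominator not less than $K_0Q_i$. We claim that, for large $T_*\ge Q_{i+1}$,
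\begin{equation}\label{rec}
(h,Q_i)\text{ admissible},\ hQ_i\ge6c_0\ \Longrightarrow\ (h(Q_i/Q_{i+1})^{2\gamma},Q_{i+1})\text{ admissible}.
\end{equation}
Indeed, $(h/6,a_0K_0Q_i)$ is admissible by Lemma \ref{extend}, and $1/6\ge(Q_i/Q_{i+1})^\gamma$. This suffices if $Q_{i+1}\le a_0K_0Q_i$. Otherwise the denominator $q$ preceding $Q_{i+1}$ lies in $[Q_i,K_0Q_i)$, and we apply Lemma \ref{quotient} to $(h/6,q)$.

Let $Q$ be a large term of the sequence, $T_*=Q^3$, and $Q_i$ the last term not exceeding $Q^\gamma$. Since $\beta(\alpha)<\infty$, we have $\log Q_{i+1}\le\cst Q_i^\nu$, so $Q_i\ge c(\log Q)^\rho$. Thus $6c_0/Q_i\le h_0$, and $(6c_0/Q_i,Q_i)$ is admissible. As $2\gamma<1$, we can iterate \eqref{rec}, and we find that $(Q^{-4\gamma},Q)$ is admissible. Repeated use of Lemma \ref{extend}, with $q=Q$ and $K=K_0^2$, then shows that $(h,Q^3)$ is admissible for $h=Q^{-6\gamma}$. Let $R$ be given by Lemma \ref{frame} for this pair.

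By Lemma \ref{quiet} there is a $\gamma_0$-quiet $N\in[Q^{\gamma_0^s},Q]$. Put $M=N^{(1-\nu)/3}$. By the choice of $\gamma$, $M^{\nu-1}=o(h)$, so \eqref{wM} gives $\|f\|_{w_M}\le\cst h^{-1}|f|_{ch}$. Together with \eqref{approx}, this shows that $R$ conjugates $(\alpha,A)$ itself to $(\alpha,Ce^F)$, with
\[
\|R\|_{w_M}\le\cst h^{-1},\qquad\|F\|_{w_M}\le Q^{-2}.
\]
Since $Q$ is a denominator and $LM<Q$, we have $\Psi_\alpha(LM)\le Q$. Proposition \ref{KAM} therefore applies, and $\|RV\|_r\le e^{3rM'^\nu}$. By Lemma \ref{toregular}, $N$ is regular.

In both cases Proposition \ref{criterion} completes the proof. \qed

\section{Optimality}
We prove Theorem \ref{Optimal} by successive conjugations, in the manner of Anosov and Katok. We may take $C$ diagonal. By the \emph{test norms} we mean the norms $\|\cdot\|_{r_1+1/l}$, $l=1,2,\dots$, if $r_1\ge0$, and the Lipschitz norm if $r_1<0$. They are submultiplicative, and lower semicontinuous under uniform convergence.

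\begin{Lemma}\label{glue}
The conclusion of Theorem \ref{Optimal} holds if there are entire unitary maps $V_j$ which tend to $I$ uniformly, tend to infinity in every test norm, and satisfy $\|V_j(\cdot+\alpha)CV_j^{-1}-C\|_r\to0$.
\end{Lemma}
\begin{proof}
Put $B_0=I$, $B_i=B_{i-1}V_{j_i}$ and $A^{(i)}=B_i(\cdot+\alpha)CB_i^{-1}$. For $j_i$ large, $\|A^{(i)}-A^{(i-1)}\|_r<2^{-i}\eps$. Since $V_{j_i}=B_{i-1}^{-1}B_i$, we may also arrange that the first $i$ test norms of $B_i$ exceed $i$. These inequalities persist on a closed uniform ball around $B_i$. Choose the later indices so large that the sequence stays in this ball and converges uniformly. Take $B=\lim B_i$ and $A=\lim A^{(i)}$.
\end{proof}

\subsection{A single resonance: proof of (i)}
Choose modes $(k_j,p,q)$, with $|k_j|\to\infty$, whose divisors $\lambda_j>0$ satisfy $|k_j|^{-\nu}\log(1/\lambda_j)\to\beta(\alpha,C)$. Let $V_j=e^{Y_j}$, where
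\[
Y_j=a_j(e_{k_j}E_{pq}-e_{-k_j}E_{qp}),\qquad a_j=|k_j|^{-1/2}\min(1,\lambda_j^{-1}e^{-r|k_j|^\nu}).
\]
Then $V_j(\cdot+\alpha)CV_j^{-1}=Ce^{\sigma Y_j}e^{-Y_j}$. If $p=q$, then $e^{\sigma Y_j}e^{-Y_j}=e^{\sigma Y_j-Y_j}$. If $p\ne q$, then $e^{\sigma Y_j}e^{-Y_j}-I$ has only the frequencies $0,\pm k_j$, and is $O(a_j\lambda_j)$ uniformly. In both cases
\[
\|e^{\sigma Y_j}e^{-Y_j}-I\|_r\le\cst a_j\lambda_je^{r|k_j|^\nu}\to0 .
\]
Finally $|\widehat V_j(k_j)|_2\ge a_j/2$. If $r_1\ge0$, then $a_j=e^{-(r_1+o(1))|k_j|^\nu}$. If $r_1<0$, then $a_j=|k_j|^{-1/2}$ for large $j$. So Lemma \ref{glue} applies. \qed

\subsection{A dyadic chain of resonances: proof of (ii)}
Repeating an eigenvalue does not change $\beta(\alpha,C)$. We may therefore take $n=m+1$ and index the coordinates by $0,\dots,m$. For $p\ge1$ let $g(p)$ be the largest power of $2$ dividing $p$. Summing a geometric series, we find
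\begin{equation}\label{dyadic}
\sum_{p=1}^mg(p)^\nu=m^\nu+\frac{m-m^\nu}{c_\rho},\qquad\text{so that}\qquad mr-b\sum_{p=1}^mg(p)^\nu=r_1m^\nu .
\end{equation}

\emph{Step 1. The matrix $C$.} Fix $\nu'\in(\nu,1)$, let $\ell_1$ be a large integer, and put $\ell_{j+1}=2^{\ell_j}$. For $1\le p\le m$ we choose $k_p^{(j)}\in\Z^d$, within $\ell_j^{1/2}$ of $(p\ell_j,0,\dots,0)$, so that the closed arcs of $\T^1$ with center and radius
\[
p\,e^{-b(g(p)\ell_j)^\nu}-\langle k_p^{(j)},\alpha\rangle\qquad\text{and}\qquad e^{-\ell_j^{\nu'}}
\]
are nested as $j$ increases. This is possible because $\alpha_1$ is Diophantine: any $\lceil\ell_{j+1}^{1/2}\rceil$ consecutive multiples of it are $2^{-c\ell_j}$-dense. Let $\phi_p$ be the common point of these arcs. Put $\phi_0=0$, $k_0^{(j)}=0$ and $C=\diag(e^{2\pi i\phi_p})$. Dropping the index $j$, we have
\[
\phi_p+\langle k_p,\alpha\rangle\equiv\delta_p\pmod1,\qquad\delta_0=0,\qquad\delta_p=(p+o(1))\,e^{-b(g(p)\ell)^\nu}\quad(p\ge1).
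\]

We check that $\beta(\alpha,C)=b$. The divisor of $(k,p,q)$ is comparable to the distance from $\langle k-k_q+k_p,\alpha\rangle+\delta_q-\delta_p$ to $\Z$. Let $\ell_{j-1}^{2\rho}<|k|\le\ell_j^{2\rho}$. If $k\ne k_q-k_p$, this distance is at least $\ell_j^{-\cst}=e^{-o(|k|^\nu)}$. If $k=k_q-k_p$, it equals $|\delta_q-\delta_p|$. With $g(0)=\infty$, the number $\min(g(p),g(q))$ divides $p-q$, and hence
\[
|\delta_q-\delta_p|\ge\tfrac12e^{-b(|p-q|\ell)^\nu}=e^{-(b+o(1))|k|^\nu}.
\]
The rate $b$ is attained for $(p,q)=(0,1)$.

\emph{Step 2. A tridiagonal matrix with spectrum $\{\delta_p\}$.} We use the bidiagonal coordinates of \cite{LST}. Let $D=\diag(\delta_p)$, and let $S$ have ones on the first subdiagonal and zeros elsewhere. For $t>0$ we have $D+tS=\Gamma D\Gamma^{-1}$, where $\Gamma$ is lower triangular with unit diagonal and
\[
\Gamma_{pq}=\prod_{i=q+1}^p\frac t{\delta_q-\delta_i},\qquad p>q .
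\]
Put $t_1=\ell^{-1}\exp(-r\max_p|k_{p+1}-k_p|^\nu)$. Let $t_2$ be the value of $t$ for which $\max_{p>q}|\Gamma_{pq}|=\ell^{-1/2}$, and take $t=\min(t_1,t_2)$.

Factor $\Gamma=UZ$, with $U$ upper triangular with positive diagonal and $Z$ real orthogonal. Both factors are $I+O(\ell^{-1/2})$, and
\begin{equation}\label{Z}
Z_{pq}=\Gamma_{pq}+O(\ell^{-1})\quad(p>q),\qquad Z_{m0}=\Gamma_{m0}/U_{mm}.
\end{equation}
The matrix $H=ZDZ^{-1}=U^{-1}(D+tS)U$ is symmetric and vanishes below its first subdiagonal. So it is tridiagonal, and its off-diagonal entries are $O(t)$.

\emph{Step 3. The maps $V_j$.} Let $W=\diag(e_{k_p})$ and $V_j=W^{-1}ZW$. Then $V_j\to I$ uniformly, and
\[
V_j(\cdot+\alpha)CV_j^{-1}=W(\alpha)^{-1}\exp(2\pi iW^{-1}HW),\qquad C=W(\alpha)^{-1}e^{2\pi iD}.
\]
As $H$ is tridiagonal and $t\le t_1$, we have $\|W^{-1}HW\|_r\le\cst(|D|+\ell^{-1})\to0$. Thus the difference of the two maps tends to $0$ in $\|\cdot\|_r$.

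It remains to estimate the test norms. We have $|\widehat V_j(k_q-k_p)|_2\ge|Z_{pq}|$. If $t=t_2$, then by \eqref{Z} the map $V_j$ has a Fourier coefficient of size at least $\ell^{-1/2}/2$ and of order at least $\ell/2$, which suffices for every test norm. If $t=t_1$, then \eqref{dyadic} gives
\[
|\Gamma_{m0}|=\frac{t_1^m}{|\delta_1\cdots\delta_m|}=e^{-(r_1+o(1))|k_m|^\nu}.
\]
For $r_1\ge0$ this suffices, again by \eqref{Z}. For $r_1<0$ this case cannot occur when $j$ is large, since $|\Gamma_{m0}|\le1$. Lemma \ref{glue} completes the proof. \qed

\end{document}
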